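\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\ba}{\mathbf a}

\title{\bf Hypergraph Tur\'an numbers of block cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{block cycle} $\CC_\ell(a_1,\dots,a_m)$ is obtained from the $m$-uniform tight cycle with $m\ell$ edges by replacing its vertices, periodically, by disjoint blocks of sizes $a_1,\dots,a_m$. It is $k$-uniform for $k=a_1+\dots+a_m$ and has no vertex of degree one. We prove that if at most one $a_i$ equals $1$ and $\ell$ is large, then its Tur\'an number is $(\ell-1)\binom n{k-1}+O(n^{k-1-c})$ for some $c=c(k)>0$. Moreover, almost all members of a nearly extremal family meet a fixed $(\ell-1)$-set. In particular, this gives the asymptotics for the long $k$-partite cycles whose consecutive edges share $j$ vertices, whenever $k-j\ge2$ divides $k$. For tight cycles, where $j=k-1$, the formula is false. The main tool is a form of the delta system method that produces closed walks through prescribed kernels.
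\end{abstract}

\section{Introduction}

F\"uredi and Jiang~\cite{FJ} used the delta system method~\cite{F83,FF} to find the Tur\'an numbers of $k$-uniform linear cycles for $k\ge5$. In that method one adds edges one at a time, so a cycle is found by first placing it inside a tree-like hypergraph. The vertices of degree one in a linear cycle make this possible.

Here we treat cycles that have no such vertices, and whose consecutive edges may share all but two vertices, or at some places all but one. We show that a long cycle can still be closed when all of its kernels have polynomially many petals. This yields a structure theorem for the families that avoid the cycle, and from it their largest size.

Section~\ref{s:def} contains definitions. Section~\ref{s:prev} discusses earlier work and a construction, and Section~\ref{s:main} states the results. The tools are developed in Sections~\ref{s:walk} and~\ref{s:embed} and applied in Sections~\ref{s:cores}--\ref{s:stab}.

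\section{Definitions: cycles, lines, entropy}\label{s:def}

A \emph{$k$-graph} on $[n]$ is a family $\cF\subseteq\binom{[n]}k$. The \emph{Tur\'an number} $\ex_k(n,H)$ is the largest size of such a family with no copy of $H$. We write $Y+p$ for $Y\cup\{p\}$ and $Y-p$ for $Y\setminus\{p\}$. In asymptotic notation $n\to\infty$ and all other parameters are fixed.

Let $m\ge2$ and $\ell\ge3$, and let $\ba=(a_1,\dots,a_m)$ be positive integers with sum $k$. Take pairwise disjoint \emph{blocks} $B_j$, $j\in\mathbb Z_{m\ell}$, with $|B_j|=a_i$ for $j\equiv i\pmod m$. The \emph{block cycle} $\CC_\ell(\ba)$ has the edges
\[
A_j=B_{j-m+1}\cup\dots\cup B_j,\qquad j\in\mathbb Z_{m\ell}.
\]
A cyclic shift of $\ba$ gives the same $k$-graph. \emph{Step $j$} is the passage from $A_{j-1}$ to $A_j$. It brings in $B_j$ and \emph{keeps} $D_j=A_j\setminus B_j$. The steps $(t-1)m+1,\dots,tm$ form the $t$-th \emph{round}.

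Let $X$ be a fixed finite set of \emph{coordinates} and let $\Omega\subseteq[n]^X$ be nonempty. For $Y\subseteq X$, a \emph{$Y$-line} is a maximal subset of $\Omega$ on which the restriction $x_Y$ is constant. Let $h(Y)$ be the entropy, to base $n$, of $x_Y$ for a uniformly random $x\in\Omega$, and put $h(Y'\mid Y)=h(Y\cup Y')-h(Y)$. The function $h$ is monotone and submodular, $h(Y)\le|Y|$, and
\begin{equation}\label{eq:chain}
h(p\mid Y)\le h(p'\mid Y)+h(p\mid Y+p').
\end{equation}

We call $\Omega$ \emph{regular} if different coordinates take values in disjoint sets and, for every $Y$, the sizes of any two $Y$-lines differ by a factor $(\log n)^{O(1)}$. Every $Y$-line then has $|\Omega|n^{-h(Y)+o(1)}$ elements. Hence on each $Y$-line $x_{Y'}$ takes $n^{h(Y'\mid Y)+o(1)}$ values, each on a proportion $n^{-h(Y'\mid Y)+o(1)}$ of the line. The following lemma is standard; compare~\cite{ANSTV,F83}.

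\begin{lemma}\label{l:reg}
If every member of $\Omega\subseteq[n]^X$ has distinct entries, then $\Omega$ has a regular subfamily of size $|\Omega|(\log n)^{-O(1)}$.
\end{lemma}

\begin{proof}
A random partition of $[n]$ makes the value sets disjoint at the cost of a constant factor. Classify the tuples by the sizes of their $Y$-lines, for all $Y$, rounded down to powers of two. Some class has at least $|\Omega|/\Lambda$ members, where $\Lambda=(\log n)^{O(1)}$. If its rounded sizes are $d_Y$, it meets at most $|\Omega|/d_Y$ of the $Y$-lines. Repeatedly delete from this class any $Y$-line on which fewer than $d_Y/(2^{|X|+1}\Lambda)$ of its members remain. At most half of the class is deleted, and the rest is regular.
\end{proof}

\section{Some previous results and a construction}\label{s:prev}

For $S\subseteq[n]$, let $\cF_S$ consist of all $k$-sets meeting $S$. A cycle is \emph{minimal} if only consecutive edges intersect. Mubayi and Verstra\"ete~\cite{MV} conjectured that, when all minimal cycles of a given length are forbidden, a family $\cF_S$ is asymptotically extremal. F\"uredi and Jiang~\cite{FJ} proved this for $k\ge4$, and they determined the exact Tur\'an number of the linear cycle for $k\ge5$. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} completed both results for $k\ge3$. The more general theorems of~\cite{FJ2,KL} assume that every edge has vertices of degree one.

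Some results without this assumption are known. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} studied the $(a,b)$-blowups of trees. Huang, Ma and Yang~\cite{HMY} proved the Erd\H os--F\"uredi conjecture on the family of all generalized $4$-cycles for $k\ge4$. Mubayi and Verstra\"ete~\cite{MVK} gave a proof of Kalai's conjecture on tight trees.

The tight cycle $\CC_\ell(1,\dots,1)$ behaves differently. The deletion method gives
\begin{equation}\label{eq:tight}
\ex_k(n,\CC_\ell(1,\dots,1))=\Omega\big(n^{k-1+(k-1)/(k\ell-1)}\big).
\end{equation}
Conlon conjectured that the exponent is $k-1+O_k(1/\ell)$; see~\cite{ST}. Fang~\cite{Fang} proved that it is at most $k-1+O_k(\log\ell/\ell)$.

Even close to the tight case, the families $\cF_S$ have competitors with no vertex of large degree. Call $s\in[k]$ \emph{exceptional} for $\ba$ if it cannot be written as $s_1+\dots+s_m$ with $0\le s_i\le a_i$ and $s_i\ne1$ for all $i$.

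\begin{proposition}\label{p:ex}
If some $s\ge3$ is exceptional and $k(\ell-1)$ divides $n$, then there is a $\CC_\ell(\ba)$-free $k$-graph on $[n]$ with $(\ell-1)(n/k)^{k-1}$ edges and maximum degree $O(n^{k-2})$.
\end{proposition}

\begin{proof}
Take $k$ classes, each a copy of $\mathbb Z_N\times[\ell-1]$. The edges are the transversals whose $\mathbb Z_N$-components in the first $s$ classes sum to zero. The size and degree are as stated.

In a copy of the cycle, $B_j$ and $B_{j+m}$ meet the same classes. Since $s$ is exceptional, some block meets exactly one of the first $s$ classes. The $\ell$ vertices of the cycle in that class then have the same $\mathbb Z_N$-component, which is impossible.
\end{proof}

\section{Main results: Tur\'an numbers of block cycles}\label{s:main}

\begin{theorem}[Main result]\label{t:main}
For every $k\ge3$ there are $c>0$ and $\ell_0$ such that the following holds. Let $\ba=(a_1,\dots,a_m)$ have sum $k$, where $m\ge2$ and at most one $a_i$ equals $1$. Then for every $\ell\ge\ell_0$,
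\[
\ex_k(n,\CC_\ell(\ba))=(\ell-1)\binom n{k-1}+O(n^{k-1-c}).
\]
\end{theorem}

\begin{theorem}[Stability]\label{t:stab}
Under the same assumptions, let $\cF\subseteq\binom{[n]}k$ be $\CC_\ell(\ba)$-free with $|\cF|\ge(\ell-1-o(1))\binom n{k-1}$. Then some $(\ell-1)$-set meets all but $o(n^{k-1})$ members of $\cF$.
\end{theorem}

For $m=2$ these theorems cover the $(a,b)$-blowup of a long even cycle for all $a+b\ge3$. Each of these is a single minimal cycle, so forbidding it alone already gives the leading term conjectured in~\cite{MV} for the whole family.

In a \emph{$j$-cycle} the edges are intervals of length $k$ in a cyclic order, and each is obtained from the previous one by a shift of $k-j$. If $k=m(k-j)$, then the $j$-cycle with $m\ell$ edges is $\CC_\ell(k-j,\dots,k-j)$. A long $j$-cycle whose length is not divisible by $m$ is not $k$-partite, so its Tur\'an number is $\Theta(n^k)$.

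\begin{corollary}
Let $1\le j\le k-2$, $k=m(k-j)$ and $\ell\ge\ell_0(k)$. The $k$-uniform $j$-cycle with $m\ell$ edges has Tur\'an number $(\ell-1+o(1))\binom n{k-1}$.
\end{corollary}

By \eqref{eq:tight}, the condition $j\le k-2$ cannot be dropped.

From now on $\ba$ is as in Theorem~\ref{t:main} and $\CC=\CC_\ell(\ba)$. The exceptional numbers are easy to list.
\begin{itemize}
\item If all $a_i\le2$, they are the odd numbers in $[k]$.
\item If some $a_i\ge3$, they are $1$ and, when some block has size one, also $k$.
\end{itemize}
For the second item, start with a block of size at least three and add the other blocks of size at least two one at a time. At each stage the representable numbers are $0$ and all integers from $2$ to the total size so far.

\section{Closed walks through kernels}\label{s:walk}

Let $\Omega\subseteq[n]^X$ and $X_0\subseteq X$. We call $Y\subseteq X_0$ a \emph{$\beta$-kernel} if, for every $p\in X_0\setminus Y$, no value of $x_p$ occurs on more than a proportion $n^{-\beta}$ of any $Y$-line. A cyclic sequence is \emph{$W$-recurrent} if each of its terms occurs among any $W$ consecutive terms.

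\begin{theorem}[The closed walk theorem]\label{t:walk}
For all positive integers $b,W$ and all $0<\beta\le1$ there are $0<\gamma\le\beta$ and $M_0$ such that the following holds for $M\ge M_0$ and sufficiently large $n$. Suppose that $1\le|\Omega|\le n^b$ and $|X_0|\le b$. Let $(Y_j)_{j\in\mathbb Z_M}$ be a $W$-recurrent sequence of $\beta$-kernels. For each $j$, let the \emph{label} $\lambda_j$ be a function on $\Omega$ with at most $n^\gamma$ values on each $Y_j$-line. Then there are $x^j\in\Omega$, $j\in\mathbb Z_M$, such that
\begin{enumerate}
\item $x^{j-1}$ and $x^j$ lie on the same $Y_j$-line, and $\lambda_j(x^{j-1})=\lambda_j(x^j)$;
\item for each $p\in X_0$, the values $x^j_p$ with $p\notin Y_j$ are distinct.
\end{enumerate}
\end{theorem}

The proof uses two ideas from work on tight cycles. One is to obtain expansion by maximizing a degree divided by a small power of the size, as in~\cite{ST,T,Fang}. The other, which appears in Fang~\cite{Fang}, is to reverse a walk in distribution by resampling conditionally on its starting point. Our applications need two further features: every coordinate outside the kernel is renewed, and the labels may differ from step to step, with $\gamma$ independent of $M$.

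\begin{proof}
If all $Y_j=X_0$, a constant sequence works. Otherwise set
\[
\alpha=\frac{\beta}{4b},\qquad \delta=\frac\beta{20},\qquad \tau=\frac{\alpha\delta}3,\qquad L=W\lceil b/\tau\rceil,\qquad \gamma=\frac{\beta}{40L},\qquad M_0=8LW^{2L}.
\]
At most $W$ different kernels occur. So there are four disjoint intervals of length $2L$ in $\mathbb Z_M$ that carry the same sequence of kernels. Cut $\mathbb Z_M$ into four \emph{arcs}, each beginning with one of these intervals.

\medskip\noindent\emph{Part 1: an expanding subfamily.}
For each kernel $Y$, split the $Y$-lines into \emph{$Y$-cells} according to all the labels $\lambda_j$ for which $Y_j=Y$ and $j$ lies in the four intervals. A line splits into at most $n^{8L\gamma}=n^{\beta/5}$ cells. For nonempty $S\subseteq\Omega$ let
\[
\psi(S)=\min\frac{|S\cap C|}{|\{x\in S\cap C:x_p=v\}|}.
\]
The minimum is over the kernels $Y$, the $Y$-cells $C$, the coordinates $p\in X_0\setminus Y$ and the values $v$ for which the denominator is positive.

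Repeatedly empty any cell whose remaining size is less than $n^{-\beta/5}/(2W)$ times the original size of its line. At most half of $\Omega$ is deleted, and the remainder has $\psi\ge n^{4\beta/5}/(2W)\ge n^{3\beta/4}$. Choose a nonempty $S\subseteq\Omega$ maximizing $\psi(S)|S|^{-\alpha}$. Then
\begin{equation}\label{eq:psi}
\psi(S)\ge n^{3\beta/4-\alpha b}=n^{\beta/2}.
\end{equation}

From now on all cells are restricted to $S$, and $\pi$ is the uniform measure on $S$. For $T\subseteq S$ let $N_Y(T)$ be the union of the $Y$-cells meeting $T$. We claim that
\begin{equation}\label{eq:expand}
\pi(T)<n^{-2\tau/\alpha}\quad\Longrightarrow\quad \pi(T)\le n^{-2\tau}\sum_Y\pi(N_Y(T)).
\end{equation}
To see this, repeatedly remove from $T$ its intersection with a cell $C$, whenever that intersection is nonempty and has fewer than $n^{-2\tau}|C|$ points. A nonempty remainder $T'$ would satisfy $\psi(T')\ge n^{-2\tau}\psi(S)$. But maximality gives $\psi(T')\le\pi(T')^\alpha\psi(S)<n^{-2\tau}\psi(S)$. So all of $T$ is removed, and \eqref{eq:expand} follows.

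\medskip\noindent\emph{Part 2: the densities.}
Number the steps of an arc $1,2,\dots$. We define functions $f_j:S^2\to[0,\infty)$, the same for all four arcs, and we call each step a \emph{move} or a \emph{pause}. For $j\le2L$, let $P_j$ average a function, in its second variable, over the cells of the $j$-th kernel. Expectations are with respect to $\pi$ in each variable.

Start with $f_0(x,y)=|S|\,1_{x=y}$ and $e_0=b$. During the \emph{first phase} we maintain $f_j\le n^{e_j}$. If $e_{j-1}>\delta$, let
\[
G_j=\{(x,y):P_jf_{j-1}(x,y)\le n^{e_{j-1}-\tau}\}.
\]
For fixed $x$, this is a union of cells. There are two cases.
\begin{itemize}
\item If $\EE(1_{G_j}f_{j-1})\ge\EE f_{j-1}/(2W)$, step $j$ is a move. Put $f_j=1_{G_j}P_jf_{j-1}$ and $e_j=e_{j-1}-\tau$.
\item Otherwise step $j$ is a pause. Put $f_j=(1-1_{G_j})f_{j-1}$ and $e_j=e_{j-1}$.
\end{itemize}
The phase ends as soon as $e_j\le\delta$.

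There cannot be $W$ consecutive pauses in this phase. Suppose that they lead from $f$ to $f'$, with exponent $e>\delta$. Then $\EE f'\ge\EE f/2$. Fix $x$, let $T$ be the support of $f'(x,\cdot)$, and let $\mu_x=\EE_yf(x,y)\le1$. Every kernel $Y$ occurs during these pauses, so $f(x,\cdot)$ has average greater than $n^{e-\tau}$ on every $Y$-cell meeting $T$. Hence
\[
\pi(T)\le\pi(N_Y(T))\le\mu_xn^{\tau-e}<n^{\tau-\delta}\le n^{-2\tau/\alpha}.
\]
By \eqref{eq:expand}, $\EE_yf'(x,y)\le n^e\pi(T)\le Wn^{-\tau}\mu_x$. Averaging over $x$ contradicts $\EE f'\ge\EE f/2$.

The first phase therefore has at most $\lceil b/\tau\rceil$ moves and at most $L$ steps. Its last function $f^*$ satisfies $f^*\le n^\delta$ and $\EE f^*\ge(2W)^{-L}$. If its moves are $j_1<\dots<j_s$, then also
\[
f^*\le P_{j_s}\cdots P_{j_1}f_0.
\]

The rest of the arc is the \emph{second phase}. Wait for the next occurrence of the kernel of step $j_s$ and make a move there, putting $f_j=P_jf_{j-1}$. Then do the same for $j_{s-1},\dots,j_1$ in turn. All other steps are pauses, with $f_j=f_{j-1}$. The last move occurs by step $2L$, and $f_j\le n^\delta$ throughout this phase.

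The final function is $g=P_{j_1}\cdots P_{j_s}f^*$. Averaging operators are self-adjoint, so
\[
g(x,y)=\EE_z\big[f^*(x,z)\,(P_{j_s}\cdots P_{j_1}f_0)(y,z)\big]\ge\EE_z\big[f^*(x,z)f^*(y,z)\big]=:\rho(x,y).
\]
The function $\rho$ is symmetric and nonnegative. Repeated use of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:four}
\EE\big[g(x_1,x_2)g(x_2,x_3)g(x_3,x_4)g(x_4,x_1)\big]\ge(\EE\rho)^4\ge(\EE f^*)^8\ge(2W)^{-8L}.
\end{equation}

\medskip\noindent\emph{Part 3: a random walk along an arc.}
Fix an arc and a starting point $x\in S$. Suppose that the walk is at $y$ before step $j$. Let $C$ be the cell of $y$ for the kernel of this step, and let $C'\subseteq C$ consist of the points whose label for this step equals that of $y$. For $j\le2L$ we have $C'=C$.

In the first phase the walk is killed at a move if $(x,y)\notin G_j$, and at a pause if $(x,y)\in G_j$. If it is not killed, its next point $y'$ is chosen as follows. At a move, $y'$ is uniform in $C$. At a pause, $y'\in C'$ is chosen with probability proportional to $f_{j-1}(x,y')$. By induction, the walk is alive and at $y$ after $j$ steps with probability $f_j(x,y)/|S|$.

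The \emph{new values} of a step with kernel $Y$ are the $y'_p$ with $p\in X_0\setminus Y$. We bound the probability, given the past, that such a value equals a prescribed vertex. By \eqref{eq:psi}, it is at most $n^{-\beta/2}$ at a move and at most $n^{\tau-\beta/2}$ at a pause of the first phase.

At a pause of the second phase, call $C'$ \emph{light} if
\[
\sum_{y'\in C'}f_{j-1}(x,y')<n^{-\beta/8-\gamma}|C|.
\]
A cell contains at most $n^\gamma$ sets $C'$, so the walk is in a light set before this step with probability at most $n^{-\beta/8}$. If $C'$ is not light, the probability in question is at most $n^{\delta-\beta/2+\beta/8+\gamma}\le n^{-\beta/4}$. We conclude:

\begin{quote}
$(*)$ For every $x$ and every set $U$ of at most $bM$ vertices, the probability that the walk survives and produces a new value that lies in $U$, or that was new at an earlier step, is $O(n^{-\beta/8})$.
\end{quote}

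\noindent\emph{Part 4: closing the walk.}
Give each cyclic sequence $(x^j)$ in $S$ a weight equal to the product of the probabilities of its four arcs, each given its starting point. A sequence of positive weight satisfies conclusion~1. The total weight is the left side of \eqref{eq:four}, so it is bounded below by a positive constant.

A failure of conclusion~2 is visible within some two of the arcs. Summing over the interior of each of the other two arcs gives a factor of at most $n^\delta/|S|$ for each. So the weight of these failures is at most $n^{2\delta}$ times the probability of a failure in the following experiment. If the two arcs are adjacent, run them in succession from a uniform point. If they are opposite, run them from independent uniform points. By $(*)$ this probability is $O(n^{-\beta/8})$. Since $2\delta<\beta/8$, the failures have total weight $o(1)$, and some sequence satisfies both conclusions.
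\end{proof}

\section{The embedding lemma}\label{s:embed}

Put $b=k+4$ and $W=100k$. Let $\cF\subseteq\binom{[n]}k$, and let $\Omega\subseteq[n]^X$ be regular with $|\Omega|\le n^b$. A $k$-set $A\subseteq X$ is a \emph{pattern edge} if $\{x_p:p\in A\}\in\cF$ for every $x\in\Omega$. A \emph{scheme} is a map $\varphi:V(\CC)\to X$ that takes every edge of $\CC$ onto a pattern edge. We say that $Y$ \emph{frees $p$ at level $\beta$} if $h(p\mid Y)\ge\beta$.

\begin{lemma}[The embedding lemma]\label{l:embed}
For each $0<\beta\le1$ there is $0<\gamma(\beta)\le\beta$, depending only on $k$ and $\beta$, such that the following holds for $\ell\ge\ell_1(k,\beta)$ and large $n$. Let $\varphi$ be a scheme, let $X_0\subseteq X$ have size at most $b$, and let $(Y_j)_{j\in\mathbb Z_{m\ell}}$ be a $W$-recurrent sequence of subsets of $X_0$. Suppose that
\begin{enumerate}
\item[(i)] $\varphi(D_j)\cap X_0\subseteq Y_j$ and $h(\varphi(D_j)\mid Y_j)\le\gamma(\beta)$ for all $j$;
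\item[(ii)] whenever $p\in\varphi(B_j)\cap\varphi(B_{j'})$ with $j\ne j'$, we have $p\in X_0$, and one of the cyclically consecutive sets $Y_{j+1},\dots,Y_{j'}$ frees $p$ at level $\beta$.
\end{enumerate}
Then $\CC\subseteq\cF$.
\end{lemma}

Unless stated otherwise, we apply the lemma with $X_0=X$ and $Y_j=\varphi(D_j)$, so that (i) is automatic. Condition (ii) says that a coordinate is freed between any two of its uses.

\begin{proof}
Enlarge each set $Y$ of the sequence to a set $\bar Y\subseteq X_0$ by adding, as long as possible, a coordinate whose entropy given the current set is less than $\beta/b$. Then $h(\bar Y\mid Y)<\beta$, so $\bar Y$ contains no coordinate freed by $Y$. By regularity, $\bar Y$ is a $\beta/(2b)$-kernel.

Let $\gamma(\beta)$ be half the constant that Theorem~\ref{t:walk} gives for $b$, $W$ and $\beta/(2b)$. By (i) and regularity, that theorem applies to the kernels $\bar Y_j$ and the labels $\lambda_j(x)=x_{\varphi(D_j)}$. Let $(x^j)$ be the resulting sequence, and map each $v\in B_j$ to $x^j_{\varphi(v)}$. The labels preserve this value through $x^{j+m-1}$. So $A_j$ is mapped onto $\{x^j_p:p\in\varphi(A_j)\}\in\cF$.

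Vertices with different coordinates have different images, by regularity. Suppose that $v\in B_j$ and $v'\in B_{j'}$ are distinct vertices with the same coordinate $p$. Then $j\ne j'$. The image of $v'$ is $x^i_p$, where $i$ is the last step up to $j'$ with $p\notin\bar Y_i$. By (ii), $i$ lies in the cyclic interval $(j,j']$. The corresponding step for $v$ lies in $(j',j]$. These steps differ, so the images differ.
\end{proof}

We now fix the constants
\[
\gamma_0=\gamma(1/2),\qquad \gamma_1=\gamma(\gamma_0/2),\qquad \eta=\min\{\gamma_0,1/20\},\qquad c=\eta/(8k).
\]
They depend only on $k$. We take $\ell$ large enough in terms of $k$ for Lemma~\ref{l:embed} to apply at the levels $1/2$, $\gamma_0/2$, $\gamma_1$ and $c$. When no level is mentioned, it is $1/2$. In the rest of the paper $\cF\subseteq\binom{[n]}k$ is $\CC$-free and $n$ is large.

\section{The cores of a family without cycles}\label{s:cores}

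The next theorem says that almost every member of $\cF$ resembles a member of $\cF_S$ or of the family in Proposition~\ref{p:ex}.

\begin{theorem}[The core theorem]\label{t:core}
There is a family $\cK$ of subsets of $[n]$, all of exceptional size, such that
\begin{enumerate}
\item for every $I\subseteq[n]$ there are at most $n^\eta$ vertices $z\notin I$ with $I+z\in\cK$;
\item all but at most $n^{k-1-c}$ members of $\cF$ contain a member of $\cK$.
\end{enumerate}
\end{theorem}

\begin{proof}
Order each member of $\cF$ arbitrarily. Use Lemma~\ref{l:reg} to remove regular subfamilies until fewer than $n^{k-1-c}$ members remain. This produces $(\log n)^{O(1)}$ subfamilies. Consider one of them, $\Omega\subseteq[n]^{[k]}$. It satisfies $h([k])\ge k-1-2c$. Let
\[
K=\{p\in[k]:h(p\mid[k]-p)<c\}.
\]
If $p\in K$, then $h([k]-p)\ge k-1-3c$, and so
\begin{equation}\label{eq:unif}
h(Y)\ge|Y|-3c\qquad\text{for all }Y\subseteq[k]-p.
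\end{equation}
In particular $h(p\mid[k]-p-p')\ge1-3c\ge c$ for distinct $p,p'\in K$.

There is no partition $[k]=Q_1\cup\dots\cup Q_m$ with $|Q_i|=a_i$ and
\begin{equation}\label{eq:good}
h(p\mid[k]\setminus Q_i)\ge c\qquad\text{for all $i$ and all }p\in Q_i.
\end{equation}
Otherwise Lemma~\ref{l:embed} would apply to the scheme that maps the $i$-th block of every round onto $Q_i$. Inequality \eqref{eq:good} does hold if $p\notin K$, or if $Q_i$ contains a second element of $K$. It follows that $K\neq\emptyset$ and that $|K|$ is exceptional.

Next, $h(p\mid[k]-p-p')<c$ whenever $p\in K$ and $p'\notin K$. Indeed, by the list in Section~\ref{s:main}, $|K|+1$ is not exceptional. So there is a partition in which no part meets $K+p'$ in exactly one element, and in which $p$ and $p'$ share a part. If the inequality failed, this partition would satisfy \eqref{eq:good}.

For $p\in K$ and $Y,Y'\subseteq[k]-p$, submodularity and \eqref{eq:unif} give
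\begin{align*}
h(p\mid Y\cap Y')&\le h(p\mid Y)+h(p\mid Y')+h(Y)+h(Y')-h(Y\cup Y')-h(Y\cap Y')\\
&\le h(p\mid Y)+h(p\mid Y')+6c.
\end{align*}
Intersecting the sets $[k]-p-p'$ over $p'\notin K$, we obtain $h(p\mid K-p)\le7kc$. This also holds when $K=[k]$, by the definition of $K$.

Put the sets $\{x_p:p\in K\}$, $x\in\Omega$, into $\cK$. By regularity, they extend any given $I$ in at most $n^{7kc+o(1)}$ ways. Since $7kc<\eta$, doing this for all the subfamilies proves the theorem.
\end{proof}

For each member of $\cF$ that contains a member of $\cK$, fix one such member and call it the \emph{core}. Given a regular $\Omega$, we say that a pattern edge $A$ \emph{has core} $K\subseteq A$ if $\{x_p:p\in K\}$ is the core of $\{x_p:p\in A\}$ for all $x\in\Omega$. Then
\begin{equation}\label{eq:core}
h(p\mid K-p)\le\eta\qquad\text{for all }p\in K.
\end{equation}

\begin{lemma}\label{l:free}
Let $A$ be a pattern edge with core $K$ and $h(A)\ge k-1-4\eta$. If $p\in Q\subseteq A$ and $Q\cap K\ne\{p\}$, then $h(p\mid A\setminus Q)\ge1-6\eta$.
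\end{lemma}

\begin{proof}
Choose $p'\in K-p$, with $p'\in Q$ if $Q$ meets $K$. By \eqref{eq:core}, $h(A-p')\ge k-1-5\eta$, so $h(p\mid A-p-p')\ge1-5\eta$. If $p'\in Q$, we are done. Otherwise $K\subseteq A\setminus Q$, and by \eqref{eq:chain} and \eqref{eq:core}, adding $p'$ to the condition costs at most $\eta$.
\end{proof}

\section{The centers of a $(k-1)$-set}\label{s:centers}

Let $E$ be a $(k-1)$-set. A vertex $z\notin E$ is a \emph{center of $E$ of type $I\subseteq E$} if $E+z\in\cF$ and its core is $I+z$. Each $E$ has at most $2^kn^\eta$ centers. If all $a_i\le2$, every type has even size. Otherwise the only possible types are $\emptyset$ and, when some block has size one, $E$ itself.

\begin{lemma}\label{l:centers}
Each of the following holds for at most $n^{k-1-2\eta}$ sets $E$.
\begin{enumerate}
\item[(a)] $E$ has $\ell$ centers whose types form a chain under inclusion (equal types are allowed).
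\item[(b)] $E$ has $\lceil\ell/2\rceil$ centers of empty type and a center of nonempty type.
\item[(c)] $E$ has a center of type $I$ and two centers of type $J$, where $I$ and $J$ are incomparable and $|I\cap J|$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of these holds for more sets. For each such $E$, list its elements and then the centers in question. By the pigeonhole principle and Lemma~\ref{l:reg}, we obtain a regular $\Omega$ with coordinate set $R\cup\{z_1,z_2,\dots\}$, where $|R|=k-1$ and $h(R)\ge k-1-3\eta$. Each $z_t$ has a fixed type $I_t\subseteq R$, and $R+z_t$ is a pattern edge with core $I_t+z_t$.

Shift $\ba$ so that $a_1$ is smallest. There is a partition $R=Q_1\cup\dots\cup Q_m$ with $|Q_1|=a_1-1$ and $|Q_i|=a_i$ for $i\ge2$, such that $Q_1$ misses all the types and no $Q_i$ meets a type in exactly one element. If some $a_i\ge3$, any partition will do. If all $a_i\le2$, the atoms that the types cut out of their union have even size, and we form pairs inside the atoms.

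Any cyclic word of length $\ell$ in the $z_t$ now defines a scheme. In a round with letter $z$, map the first block onto $Q_1+z$ and the $i$-th block onto $Q_i$ for $i\ge2$. The first step of this round keeps $R\setminus Q_1$, and the $i$-th step keeps
\[
Y_{z,i}=(R\setminus Q_i)+z\qquad(i\ge2).
\]
Both $R\setminus Q_i$ and $Y_{z,i}$ free every element of $Q_i$, by the bound on $h(R)$ and Lemma~\ref{l:free}. So in Lemma~\ref{l:embed}(ii) only the centers that are used more than once need attention. Write $\ell=3u+2v$ with $0\le v\le2$, and let
\[
\omega=(z_1z_2z_3)^u(z_1z_2)^v.
\]
In each case below, the sets $Y_j$ recur with gaps of at most seven rounds.

\medskip\noindent\emph{Case (c).}
Let $z_1$ have type $I$, and let $z_2,z_3$ have type $J$. Some $Q_i$ with $i\ge2$ lies in $J\setminus I$. For $t=2,3$, apply \eqref{eq:chain}, \eqref{eq:core} and Lemma~\ref{l:free} with $Q=Q_i+z_t$. This gives
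\[
h(z_t\mid Y_{z_1,i})\ge h(z_t\mid R\setminus Q_i)-h(z_1\mid I)\ge1-7\eta.
\]
Thus a $z_1$-round frees $z_2$ and $z_3$. In the same way a $z_2$-round frees $z_1$. The word $\omega$ gives $\CC\subseteq\cF$, a contradiction.

\medskip\noindent\emph{Case (b).}
Let $z$ be the center of nonempty type $I$. Use $z$ in the even-numbered rounds, and use each center of empty type in one of the other rounds. Take $X_0=R+z$. For the $i$-th step of a round with a center $z_t$ of empty type, take $Y_j=R\setminus Q_i$. Condition (i) holds because $h(z_t)\le\eta\le\gamma_0$. If $Q_i$ meets $I$, then $R\setminus Q_i$ frees $z$ by Lemma~\ref{l:free}. Again $\CC\subseteq\cF$.

\medskip\noindent\emph{Case (a).}
Write $z\to z'$ if $h(z'\mid Y_{z,i})\le\gamma_0/2$ for all $i\ge2$. Suppose first that every two centers are joined in at least one direction. Then a center of largest outdegree, say $z_1$, reaches every other center in at most two steps. By \eqref{eq:chain}, $h(z_t\mid Y_{z_1,i})\le\gamma_0$ for all $t$ and all $i\ge2$. Use the word $z_1z_2\cdots z_\ell$ with $X_0=R+z_1$, and in every round take the sets $Y_j$ of a $z_1$-round. Lemma~\ref{l:embed} gives $\CC\subseteq\cF$.

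So we may assume that $z_1$ and $z_2$ are not joined. Then a round of either one frees the other at level $\gamma_0/2$. If a $z_1$-round frees $z_3$ at level $\gamma_1$, apply Lemma~\ref{l:embed} to $\omega$ at level $\gamma_1$.

Otherwise $h(z_3\mid Y_{z_1,i})<\gamma_1$ for all $i\ge2$. Use the word $(z_1z_2)^{\lfloor\ell/2\rfloor}$, followed by one $z_3$ if $\ell$ is odd. Take $X_0=R+z_1+z_2$, and in the $z_3$-round take the sets $Y_j$ of a $z_1$-round. Lemma~\ref{l:embed} applies at level $\gamma_0/2$. In both cases $\CC\subseteq\cF$.
\end{proof}

It remains to handle incomparable types with odd intersection. Call $F\in\cF$ \emph{mixed} if $F=E+y$, where $y$ is a center of $E$ of type $J$, and $E$ has another center $z$ whose type $I$ is incomparable with $J$ and has $|I\cap J|$ odd. Let $\cS$ be the family of $(k-1)$-sets that have a center of nonempty type.

\begin{lemma}\label{l:mixed}
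The number of mixed members of $\cF$ is at most $6k4^k|\cS|+O(n^{k-1-\eta})$.
\end{lemma}

\begin{proof}
We may assume that all $a_i\le2$, since otherwise there are no incomparable types. For each mixed $F$ fix $y,z,I,J$ as above and a vertex $u\in I\cap J$. Charge $F$ to the set $F-u$, with the \emph{tag} $(y,I-u,J-u)$. The vertex $u$ is a center of $F-u$ of nonempty type, so $F-u\in\cS$. A set receives at most $2^kn^\eta$ charges, and at most $k4^k$ different tags.

Call a set \emph{crowded} if it receives seven charges with the same tag. It suffices to show that at most $n^{k-1-2\eta}$ sets are crowded. Suppose otherwise.

Seven charges with a common tag give distinct vertices $u_1,\dots,u_7$, with associated centers $z_1,\dots,z_7$. Join $s$ and $t$ if $z_s=u_t$. Every subgraph of this graph has at most as many edges as vertices, so the graph is $3$-colorable. We may therefore assume that $z_s\ne u_t$ for all $s,t\le3$.

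For each crowded set, list its elements and then $u_1,u_2,u_3,z_1,z_2$. The entries are distinct, except that $z_1=z_2$ is possible. Keep the more frequent of these two cases, and if it is $z_1=z_2$, regard the two as one coordinate. The pigeonhole principle and Lemma~\ref{l:reg} give a regular $\Omega$ with coordinate set
\[
R\cup\{y,u_1,u_2,u_3,z_1,z_2\},\qquad |R|=k-2,\qquad h(R+y)\ge k-1-3\eta.
\]
There are fixed sets $I',J'\subseteq R$ such that $\Omega$ has the pattern edges
\begin{align*}
&R+u_s+y&&\text{with core }J'+u_s+y&&(s=1,2,3),\\
&R+u_s+z_s&&\text{with core }I'+u_s+z_s&&(s=1,2).
\end{align*}
By \eqref{eq:core}, $h(R+u_s)\ge k-1-4\eta$. So Lemma~\ref{l:free} applies to all five edges.

The set $I'\cap J'$ has even size, while $I'\setminus J'$ and $J'\setminus I'$ have odd size. Choose $w\in J'\setminus I'$ and $w'\in I'\setminus J'$. Split $R-w-w'$ into pairs, each inside one atom of $I'$ and $J'$. If $k$ is odd, one coordinate outside $I'\cup J'$ is left over, and it forms a part by itself.

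Since $k\ge4$, we may shift $\ba$ so that $a_1=a_i=2$ for some $i\ne1$. In each round, map the first block onto $\{q,w\}$, the $i$-th block onto $\{u,w'\}$, and the other blocks onto the parts of $R-w-w'$ in a fixed order. The pair $(q,u)$ depends on the round and follows one of the two patterns
\begin{gather*}
(z_1,u_1),\ (y,u_2),\ (z_2,u_2),\ (y,u_1);\\
(z_1,u_1),\ (y,u_2),\ (z_2,u_2),\ (y,u_3),\ (y,u_1).
\end{gather*}
Alternate the two patterns, and add at most eight further copies of the first to obtain exactly $\ell$ rounds. An edge uses the $q$ of its own round and the $u$ of its own or the preceding round, so this is a scheme. The kept sets recur with gaps of at most $41$ rounds.

We check which coordinates are freed, using Lemma~\ref{l:free}.
\begin{itemize}
\item The first step of a round keeps $R-w+u_s$ for some $s$. It frees $w$ and $y$.
\item The $i$-th step of a $y$-round keeps $R-w'+y$. It frees $w'$. It also frees $z_1$ and $z_2$, because
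\[
h(z_s\mid R-w'+y)\ge h(z_s\mid R-w'+u_s)-h(y\mid J'+u_s)\ge1-7\eta.
\]
\item The $i$-th step of a $z_s$-round keeps $Y=R-w'+z_s$, which contains $J'$. It frees $w'$, and $h(u_s\mid Y)\ge1-6\eta$. For every $t$,
\[
h(u_s\mid Y+u_t)\le h(y\mid J'+u_t)+h(u_s\mid J'+y)\le2\eta.
\]
So $h(u_t\mid Y)\ge1-8\eta$ by \eqref{eq:chain}, and this step frees $u_1$, $u_2$ and $u_3$.
\item Every other step frees the part that it brings in.
\end{itemize}
By inspection of the two patterns, every coordinate is freed between any two of its uses. Lemma~\ref{l:embed} gives $\CC\subseteq\cF$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Each vertex of $\CC$ lies in $m$ of its $m\ell$ edges, so no $\ell-1$ vertices meet all the edges. Hence $\cF_S$ is $\CC$-free when $|S|=\ell-1$. It has $(\ell-1)\binom n{k-1}+O(n^{k-2})$ members, which gives the lower bound.

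For the upper bound, let each member $F$ that has a core $K$ and is not mixed give weight $1/|K|$ to each of the sets $F-z$, $z\in K$. Let $\mathrm{wt}(E)$ be the total weight received by $E$. The sets $E$ described in Lemma~\ref{l:centers} receive total weight $O(n^{k-1-\eta})$. Call all other $(k-1)$-sets \emph{ordinary}.

If $E\notin\cS$ is ordinary, then all its centers have empty type, and there are at most $\ell-1$ of them by (a). Thus $\mathrm{wt}(E)\le\ell-1$.

If $E\in\cS$ is ordinary, then by (b) it has fewer than $\ell/2$ centers of empty type. Consider the nonempty types that belong to at least two centers contributing to $\mathrm{wt}(E)$. Any two of these types are comparable: an incomparable pair with even intersection is excluded by (c), and one with odd intersection would make the contributing members mixed. By (a), these types account for fewer than $\ell$ centers. The other nonempty types account for at most $2^k$ contributing centers. Every exceptional number other than $1$ is at least $3$, so
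\[
\mathrm{wt}(E)\le\frac\ell2+\frac\ell3+2^k.
\]

Take $\ell_0$ so large that $5\ell/6+2^k+6k4^k\le\ell-2$ for all $\ell\ge\ell_0$. Theorem~\ref{t:core} and Lemma~\ref{l:mixed} now give
\begin{equation}\label{eq:final}
|\cF|\le\sum_{\substack{E\notin\cS\\ E\text{ ordinary}}}\mathrm{wt}(E)+(\ell-2)|\cS|+O(n^{k-1-c})\le(\ell-1)\binom n{k-1}+O(n^{k-1-c}).
\end{equation}
This completes the proof.
\end{proof}

\section{Stability and concluding remarks}\label{s:stab}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Let $Z=\{z:\{z\}\in\cK\}$, so that $|Z|\le n^\eta$. By \eqref{eq:final} and the assumption on $|\cF|$, all but $o(n^{k-1})$ of the $(k-1)$-sets $E$ are disjoint from $Z$ and have exactly $\ell-1$ centers of empty type. For these $E$, let $S(E)\subseteq Z$ be the set of those centers.

We claim that at most $n^{k-\eta}$ ordered pairs of such sets have $|E\cap E'|=k-2$ and $S(E)\ne S(E')$. Suppose otherwise. For each pair list $E\cap E'$, the vertex $u$ of $E\setminus E'$, the vertex $u'$ of $E'\setminus E$, the elements $z_1,\dots,z_{\ell-1}$ of $S(E)$, and an element $z_\ell$ of $S(E')\setminus S(E)$. Pass to a regular subfamily. Its first $k$ coordinates form a set $X_0=R+u+u'$ with $h(X_0)\ge k-2\eta$. Hence every $Y\subseteq X_0$ frees all of $X_0\setminus Y$.

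Shift $\ba$ so that $a_1\ge2$, and partition $R$ into sets $Q_i$ with $|Q_1|=a_1-2$ and $|Q_i|=a_i$ for $i\ge2$. Map the first block of round $t$ onto $Q_1+u+z_t$ if $t<\ell$, and onto $Q_1+u'+z_\ell$ if $t=\ell$. For $i\ge2$, map the $i$-th block onto $Q_i$. Take $Y_j=R\setminus Q_1$ at the first step of a round and $Y_j=X_0\setminus Q_i$ at its $i$-th step for $i\ge2$. Since $h(z_t)\le\eta\le\gamma_0$, Lemma~\ref{l:embed} gives $\CC\subseteq\cF$. This proves the claim.

Choose two independent uniform elements of $[n]^{k-1}$, and change the first into the second one entry at a time. By the claim, with probability $1-o(1)$ the set $S(\cdot)$ is defined and constant along the way. Therefore a single $(\ell-1)$-set $S$ equals $S(E)$ for all but $o(n^{k-1})$ sets $E$. So $(\ell-1-o(1))\binom n{k-1}$ members of $\cF$ meet $S$. By Theorem~\ref{t:main}, only $o(n^{k-1})$ members do not.
\end{proof}

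Unlike the theorem of~\cite{FJ} for linear cycles, Theorem~\ref{t:main} is asymptotic and requires the cycle to be long. We have not determined the second-order term, and our value of $\ell_0$ is very large.

We also do not know which vectors $\ba$ with two or more entries equal to $1$ satisfy the formula. By \eqref{eq:tight}, the vector $(1,\dots,1)$ does not. For that vector our argument does not improve Fang's bound~\cite{Fang}, and Conlon's conjecture remains open.

\end{document}
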